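# Exact Asymptotics of the Minimum Code Size of the Gauss-Markov Source

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gauss-Markov source is the recursion $U_i=aU_{i-1}+Z_i$, with $|a|<1$, driven by white Gaussian noise. Let $M^\star$ be the least number of codewords that reproduce $n$ samples within mean squared error $d$ with probability at least $1-\epsilon$. Existing results fix $\epsilon$ and locate $\log M^\star$ within $O(\log n)$. We give an explicit $M_0$ such that $M^\star/M_0\to1$ for every $d>0$ and every sequence of probabilities $\epsilon$, provided only that $M^\star\to\infty$ and $\log(1/\epsilon)\le n^2/\log^8n$. This range of $\epsilon$ is optimal up to the power of the logarithm, since the formula fails when $\log(1/\epsilon)\ge n^2\log^3n$. In particular, we obtain the exact asymptotics, including the constant in the prefactor, of the smallest excess-distortion probability at every rate above the rate-distortion function, and of the largest success probability at every positive rate below it. The general formulas hold for all stable Gaussian autoregressive sources.

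## I. Introduction

Under the excess-distortion criterion, a lossy code is a family of balls that must capture the source with probability $1-\epsilon$. The least number of balls has been studied in separate regimes. For exponentially small $\epsilon$, the error exponent was found by Marton [8] for discrete memoryless sources and by Ihara and Kubo [9] for the memoryless Gaussian source. Tan [10] treated moderate deviations. For fixed $\epsilon$, the dispersion of memoryless sources is due to Ingber and Kochman [5] and to Kostina and Verdú [4].

For the Gauss-Markov source, with $\epsilon$ fixed and $d$ below the stationary variance $d_{\max}$, Tian and Kostina [1] proved
$$\log M^\star=n\mathbb R(d)+\sqrt{n\mathbb V(d)}\,Q^{-1}(\epsilon)+o(\sqrt n),\tag{1}$$
where the rate-distortion function $\mathbb R(d)$ and the dispersion $\mathbb V(d)$ are given by reverse waterfilling. They treated $a>1$ in [2]. Taşçı and Kostina [3] reduced the remainder to $O(\log n)$ and covered general Gaussian autoregressions. The remainder is known to be $\frac12\log n+O(1)$ for the memoryless Gaussian source (Mahmood [7]; see the remarks in [6]) and for discrete memoryless sources (Tan [6]).

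In this paper, we replace (1) by one formula that determines $M^\star$ within a factor $1+o(1)$ in all of these regimes and far into the superexponential one. At this precision the overlaps of the balls matter, and so does the fine shape of the codeword distribution. We show that no code overlaps less than a random one, and we find the best codeword distribution through a generalized eigenvalue problem.

Section II defines the formula and Section III states the results. Sections IV and V contain the converse and the achievability. Section VI lists open problems. Supporting proofs are in the appendices.

*Notations:* Logarithms are natural. $G$ is a standard Gaussian vector, $\varphi_{\mathsf C}$ is the density of $\mathcal N(0,\mathsf C)$, $\varphi=\varphi_1$, and $Q=1-\Phi$ is the normal tail. Products of vectors, such as $\rho x$, are coordinatewise. We write $\nu(F;\mathcal E)=\int_{\mathcal E}F\,d\nu$. The positive constants $c,C$ may change from line to line, and $\lesssim,\asymp$ hide such constants.

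## II. Problem Formulation

### A. Operational definitions

Let $U_i=\sum_{\ell=1}^pa_\ell U_{i-\ell}+Z_i$, with $U_i=0$ for $i\le0$ and $Z_i$ i.i.d. $\mathcal N(0,\sigma^2)$. The source is *stable* if $1-\sum_\ell a_\ell z^\ell$ has no zero in $|z|\le1$. Its spectrum is $S(\omega)=\sigma^2|1-\sum_\ell a_\ell e^{\mathrm j\ell\omega}|^{-2}$. The Gauss-Markov source is the case $p=1$.

After a rotation, $(U_1,\dots,U_n)$ becomes a vector $X$ with independent Gaussian coordinates of variances $\sigma_1^2\ge\dots\ge\sigma_n^2>0$. A codeword $y$ *covers* $x$ if $\|x-y\|^2\le nd$. For a given code, $\mathcal U$ denotes the set of uncovered points. Let $\epsilon^\star(M)$ be the infimum of $\mathbb P[X\in\mathcal U]$ over codes of size $M$. Let $M^\star$ be the least size of a code with $\mathbb P[X\in\mathcal U]\le\epsilon$.

### B. Informational definitions

If $M^\star\ge2$, there is a unique water level $w\in(0,\sigma_1^2)$ such that
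$$\mathbb P\Big[\sum_i d_iG_i^2>nd\Big]=\epsilon,\qquad d_i=\min(w,\sigma_i^2).\tag{2}$$
This is reverse waterfilling with a quantile in place of the mean. Let $k$ be the number of $\sigma_i^2>w$, and put
$$\delta_i=\frac{d_i}{\sigma_i^2},\qquad\rho_i=1-\delta_i,\qquad R=\frac12\sum_i\log\frac1{\delta_i}.$$
The *slope* $s>-1$ is the unique solution of
$$\sum_i\frac{d_i}{1-\frac{s}{1+s}\frac{d_i}{w}}=nd.\tag{3}$$
Put $m_i=d_i/((1+s)w-sd_i)\le1$. Then $m_i=1$ for $i\le k$, and $(1+s)w\sum m_i=nd$. Define
$$A=\tfrac12\sum\rho_i,\quad B=\tfrac12\sum\rho_i^2,\quad K=\tfrac k2,\quad V=\tfrac12\sum m_i^2,\quad E=\tfrac12\sum\big[sm_i-\log(1+sm_i)\big],$$
$$W=2A-B-\frac{A^2}K,\qquad\tau=\frac{A^2}K-\frac{A^2}V,\qquad\beta=(1+s)\Big(1-\frac KV\Big).$$
Regarding $\rho$ and $\delta$ as vectors in $\mathbb R^k$, let
$$\mathsf N=\operatorname{diag}(1-\rho_i^2)-\tfrac1k\delta\delta^\top,\qquad\mathsf P=\mathsf I-\tfrac1k\mathbf 1\mathbf 1^\top+\tfrac\beta k\rho\rho^\top .$$
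If $k=n$, set $W_\star=W$. Otherwise set $\varkappa=\max\{1,\lambda_{\max}(\mathsf P^{-1}\mathsf N)\}$ and $W_\star=(1+s)\tau\varkappa$. Appendix A.1 shows that
$$\sum\rho_i\delta_i\le W\le\sum_{i\le k}\delta_i,\qquad\max\{W,(1+s)\tau\}\le W_\star\le W+(1+s)\tau.\tag{4}$$
Our approximation to $M^\star$ is
$$M_0=e^{R}\sqrt{2\pi W_\star}\left[\frac{\Gamma(1+s)^2}{1-s\tau/W_\star}\right]^{\frac1{2s}}.\tag{5}$$
At $s=0$, this and similar expressions are defined by continuity. When all components lie above the water, (5) reduces to $M_0=e^R\sqrt{2\pi W}\,\Gamma(1+s)^{1/s}$.

### C. Related work

For $k=n$, the factor $e^R$ is the volumetric converse of [1, Sec. IV-A]. Our change of measure is that of the tilted information [4]. Tan's converse [6] also gains a factor $\sqrt n$ by controlling tilted information and distortion jointly.

The overlap problem goes back to Erdős, Few and Rogers [11]. Hoehner and Kur [12] used Šidák's inequality [13] to show that random partial coverings of the sphere are asymptotically optimal among antipodal ones with $e^{o(\sqrt n)}$ caps. Our Lemma 2 is a one-sided substitute for Šidák's inequality. It uses the centroid-matching idea of Szarek and Werner [14], and the centered truncated exponentials that appear in Mulgund's work [15].

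## III. Main Results

### A. Exact asymptotics

**Theorem 1.** Fix a stable Gaussian autoregressive source and any $d>0$. Let $\epsilon=\epsilon_n\in(0,1)$ satisfy $\log(1/\epsilon)\le n^2/\log^8n$. If $M^\star\to\infty$, then
$$M^\star=(1+o(1))\,M_0.$$

**Proposition 1.** For the same source and $d$, if $\log(1/\epsilon)\ge n^2\log^3n$, then $M^\star=o(M_0)$.

The next result is a source coding analogue of the Bahadur–Rao theorem [16].

**Corollary 1.** Fix the source, $d>0$ and a rate $r>0$ with $r\ne\mathbb R(d)$. Let $M=\lceil e^{nr}\rceil$, and choose $w$ so that $R=\log M-\frac12\log n$. Let $p^\star=\epsilon^\star(M)$ if $r>\mathbb R(d)$, and $p^\star=1-\epsilon^\star(M)$ otherwise. Then
$$p^\star\sim\frac{|\Gamma(s)|\,(2\pi W_\star/n)^{s/2}}{\sqrt{2\pi V(1-s\tau/W_\star)}}\,e^{-E}.$$
For the Gauss-Markov source with $r>\log(1+|a|)$, this becomes
$$p^\star\sim\frac{|\Gamma(s_0)|}{\sqrt{\pi n}}\,(2\pi n\varsigma)^{s_0/2}\,e^{-\frac n2(s_0-\log(1+s_0))},$$
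where $s_0=de^{2r}/\sigma^2-1$ and $\varsigma=(1+a^2)e^{-2r}-(1+3a^2+a^4)e^{-4r}$.

For fixed $\epsilon$, Theorem 1 contains (1) and extends it to the endpoint $d_{\max}$.

**Corollary 2.** Consider the Gauss-Markov source with $\epsilon$ fixed. If $d<d_{\max}$, the remainder in (1) is $\frac12\log n+O(1)$. If $d=d_{\max}$, $a\ne0$ and $\epsilon<\frac12$, then
$$\log M^\star=h\sqrt n+\frac35\Big(\frac{9\pi^2|a|}{(1-|a|)^2}\Big)^{1/3}h^{5/3}n^{1/6}+\frac14\log n+O(1),$$
where $h=Q^{-1}(\epsilon)\sqrt{(1+a^2)(1-|a|)/(2(1+|a|)^3)}$.

Appendices A.2–A.4 prove Proposition 1 and derive the other statements from the following theorem about arbitrary Gaussian vectors.

**Theorem 2.** Let the variances $\sigma_i^2$, $d$ and $\epsilon$ depend on $n$, and suppose that one of the following holds.

- **(L)** $A\to\infty$, $\rho_1\to0$ and $1+s\asymp1$.
- **(M)** $W\asymp n$, $1+s\asymp1$, and $\#\{i:|\sigma_i^2/w-1|\le\kappa\}\le Cn\kappa^c$ for all $n^{-1/4}\le\kappa\le1$.
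- **(H)** $s\to\infty$, $s=O(n/\log^8n)$, and $\delta_i\asymp1/s$ uniformly in $i$.

Then $M^\star\sim M_0$. Moreover, in (L) and (M), for $M\asymp M_0$,
$$\epsilon^\star(M)=\epsilon+\frac{e^{-E}}{\sqrt{2\pi V}}\left(\frac{(M_0/M)^s-1}s+o(1)\right).\tag{6}$$

The letters stand for low, moderate and high rate.

### B. Preliminary: change of measure

Rescale so that $(1+s)w=1$. Then $nd=\sum m_i$. Define $\tilde P=\prod\mathcal N(0,m_i/\delta_i)$, $\nu=\sqrt{2\pi V}\,\tilde P$, and
$$J(x)=\tfrac12\Big(\sum\delta_ix_i^2-nd\Big),\qquad L_y(x)=\tfrac12\big(\|x-y\|^2-nd\big).$$
Under $\tilde P$, $J$ has mean $0$ and variance $V$. The source has density $e^{-E-sJ}$ with respect to $\tilde P$, and (2) says that $\mathbb P[J(X)>0]=\epsilon$. Hence every code satisfies
$$\mathbb P[X\in\mathcal U]-\epsilon=\frac{e^{-E}}{\sqrt{2\pi V}}\,\mathcal D,\qquad\mathcal D=\nu\Big(e^{-sJ}\big(\mathbb 1_{\mathcal U}-\mathbb 1\{J>0\}\big)\Big).\tag{7}$$
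Completing squares gives two further identities:
$$\tilde P(dx)=e^{-R-q(y)+L_y-J}P_y(dx),\qquad P_y=\prod\mathcal N(m_iy_i,m_i),\tag{8}$$
$$\mathcal Q_\vartheta(dy)=e^{-R+(L_y-J)/\vartheta}P^x_\vartheta(dy),\qquad P_\vartheta^x=\prod\mathcal N(\rho_ix_i,\vartheta\rho_i).\tag{9}$$
Here $q(y)=\frac12\sum(1-m_i)y_i^2$, and $\mathcal Q_\vartheta=\prod\mathcal N(0,\vartheta\rho_i/\delta_i)$ for $\vartheta>0$.

Put $T=\log A$, $\Lambda=(1+s)T^3$ and $\delta_+=\max_i\delta_i$. In all three regimes,
$$A\to\infty,\qquad A\le V,\qquad W\asymp A\delta_+,\qquad T^5\Lambda\lesssim A.$$
Since we may argue along subsequences, we assume that all bounded scalar parameters converge. "In measure" refers to $\nu$ restricted to $\{|J|\le l\}$, for each fixed $l$.

### C. Technical tools

*1) Quadratic polynomials.* For a quadratic polynomial $S$ in $G$, let $\|S\|$ be the operator norm of its Hessian. Part (b) below is a version of Stone's local limit theorem [17].

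**Lemma 1.** (a) Let $F,S$ be quadratic polynomials in $G$. Suppose that $\|F\|=O(1)$ and that the Hessian of $F$ has squared Frobenius norm $\gtrsim V$. Then, for all $j$ and $z\ge0$,
$$\mathbb P\big[|S-\mathbb ES|\ge z,\ j\le F\le j+1\big]\le\frac C{\sqrt V}\exp\Big(-c\min\Big\{\frac{z^2}{\operatorname{Var}S},\frac z{\|S\|}\Big\}\Big).$$
Without the condition on $F$, the bound holds with $2$ in place of $C/\sqrt V$. We call the minimum the *exponent* of the deviation.

(b) Let $F,S$ be vectors of a fixed number of such polynomials. Suppose that $\|F_i\|=O(1)$, $\lambda_{\min}(\operatorname{Cov}F)\to\infty$, $\operatorname{Var}S_i=O(1)$ and $\|S_i\|\to0$. Let $(F^\circ,S^\circ)$ be Gaussian with the same mean and covariance, and let $\Delta_F=\det\operatorname{Cov}F$. Then $F$ falls in any unit cube with probability $O(\Delta_F^{-1/2})$. For continuous compactly supported $\psi$, uniformly in the means,
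$$\mathbb E\psi(F,S)=p_{F^\circ}(0)\int\mathbb E[\psi(t,S^\circ)\mid F^\circ=0]\,dt+o(\Delta_F^{-1/2}).$$
The same holds for $e^{t_1}\mathbb 1\{t_1\le o(1)\}$ times such a function of the remaining variables.

*2) Half-spaces.*

**Lemma 2.** Let $u_i$ be finitely many unit vectors, let $t_i>0$, and let $z_i+\varphi(z_i)/\Phi(z_i)=t_i$. Then
$$\mathbb P[\langle u_i,G\rangle\le t_i\ \text{for all }i]\ge\prod_i\Phi(z_i).$$
As $\min t_i\to\infty$, the right side equals $\exp(-(1+o(1))\sum Q(t_i))$.

*3) A Gaussian model.* In (M), define vectors in $\mathbb R^k$ by
$$\gamma_i=\frac{\delta_ix_i^2-1}{\sqrt2},\qquad\upsilon_i=\frac{\delta_iy_i^2-\rho_i}{\sqrt2},\qquad z=\gamma-\frac{\xi_1\delta}{\sqrt k},\quad\text{where }\xi_1=\frac{\mathbf 1^\top\gamma}{\sqrt k}.$$
If $Y\sim\mathcal Q_1$ and $X\sim P_Y$, then $X\sim\tilde P$, and
$$\gamma=\upsilon+\ell\delta/\sqrt k+\mathbf n,\qquad J=\sqrt K\xi_1+I,\qquad L_Y=\sqrt K\ell+I.$$
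Here $I=\frac12\sum_{i>k}(X_i^2-m_i)$. The variables $\upsilon,\ell,\mathbf n,I$ are uncorrelated, with covariances $\operatorname{diag}(\rho_i^2)$, $1$, $\mathsf N$ and $V-K$.

In the *Gaussian model* these four variables are independent Gaussians. Let $\mathbb E^\circ$ denote expectation in that model given $J=0$. Under $\mathbb E^\circ$, $\xi_1\sim\mathcal N(0,\beta/(1+s))$, and the part $\gamma^\perp$ of $\gamma$ orthogonal to $\mathbf 1$ is standard and independent of $\xi_1$.

If the law of $\upsilon$ is changed to $\mathcal N(\upsilon_0,\mathsf C)$, the joint density of $(\gamma,L-J)$ at $(\gamma,0)$ is $\varphi_{\mathsf I}(\gamma)$ times
$$c_{\upsilon_0,\mathsf C}(\gamma)=\frac{\varphi(\xi_1)\,\varphi_{\mathsf C+\mathsf N}(z-\upsilon_0)}{\sqrt K\,\varphi_{\mathsf I}(\gamma)}.\tag{10}$$

We call the sequence *flat* if $\tau=o(W)$. This always holds in (L) and (H). In the flat case, let $\Xi$ be the empty vector and $c_\star=(2\pi W)^{-1/2}$.

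Otherwise $\tau\asymp W\asymp n$. If $\lim\varkappa>1$, let $\mathsf Nf=\varkappa\mathsf Pf$ with $f^\top\mathsf Nf=1$, and put $\xi_2=f^\top z$ and $\Xi=(\xi_1,\xi_2)$. If $\varkappa\to1$, replace $\varkappa$ by $1$, which changes $M_0$ by a factor $1+o(1)$, and put $\Xi=\xi_1$. In both cases define
$$c_\star=(2\pi W_\star)^{-1/2}\exp\Big(-\frac{\xi_1^2}{2\beta}+\frac{(\varkappa-1)\xi_2^2}2\Big).$$

For a code of size $M\sim\alpha M_0$ with fixed $\alpha>0$, put
$$\lambda(j,\Xi)=Me^{-R-j}c_\star(\Xi).$$
This will be the mean number of codewords of an optimal code that cover a point. Call a matrix *tame* if it is a sum of $O(1)$ terms $\pm bb^\top$ in which the entries of $b$ are $O(n^{-1/2})$.

**Lemma 3.** (a) In (L) and (M), up to $o(1)$,
$$\int e^{-sj}\,\mathbb E^\circ[\lambda e^{-\lambda}]\,dj=\alpha^{-s},\qquad\int e^{-sj}\big(\mathbb E^\circ e^{-\lambda}-\mathbb 1\{j>0\}\big)dj=\frac{\alpha^{-s}-1}s.$$
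(b) In the nonflat case, $\mathbb E^\circ[c_\star^{-1-s}c_{\upsilon_0,0}]\le\mathbb E^\circ c_\star^{-s}$ for every $\upsilon_0$. When $\xi_2$ is present, the entries of $f$ are $O(n^{-1/2})$.

(c) In (M), there is a matrix $\mathsf P'\succeq c\mathsf I$ such that $\mathsf P'-\mathsf I$ is tame, $\mathsf P'\succeq\mathsf N-o(1)\mathsf I$, and $c_{0,\mathsf P'-\mathsf N}/c_\star\to1$ in measure.

Lemmas 1–3 are proved in Appendices A.5–A.7. By Lemma 1(b), $\nu(\psi(J,\Xi))=\int\mathbb E^\circ\psi(j,\Xi)\,dj+o(1)$. From now on, $\psi$ denotes a fixed nonnegative continuous function of $(J,\Xi)$ with compact support.

## IV. Converse

**Theorem 3 (Converse).** Let $M\sim\alpha M_0$. In (L) and (M), every code of size $M$ has $\mathcal D\ge(\alpha^{-s}-1)/s-o(1)$. In (H), if $\alpha<1$, every such code has $\mathcal D>0$ for large $n$.

### A. One ball and many balls

By (8) and Lemma 1(a), for all $y,j,l$,
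$$\nu(L_y\le l,\ j\le J\le j+1)\le Ce^{-R-q(y)+l-j}.\tag{11}$$
If we intersect with a deviation whose exponent under $P_y$ is $\gtrsim\Lambda$, this bound gains a factor $e^{-c\Lambda}$. The next lemma sharpens (11) for all codewords that matter.

**Lemma 4.** There is a class of *regular* codewords with the following properties.

(a) For any code with $M\le CA^2e^R$, the points with $|J|\le T^2$ that are covered by an irregular codeword have $\nu$-measure at most $e^{-c\Lambda}$.

(b) Uniformly over regular $y$, $\nu(L_y\le0,\ j\le J\le j+1)\le Ce^{-R-j}/\sqrt W$. Moreover, for $l_n\to0$,
$$e^R\nu(\psi;L_y\le l_n)\le\int e^{-j}\,\mathbb E^\circ[\psi(j,\Xi)c_y]\,dj+o(W^{-1/2}),$$
where $c_y=c_\star$ in the flat case and $c_y=c_{\upsilon(y),0}$ otherwise.

The following lemma says that every code leaves at least the Poisson fraction uncovered. It applies even when the mean number of covering balls is almost as large as $n$.

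**Lemma 5.** Let $M=O(M_0)$ and $\lim\nu(\psi)>0$. There is a sequence $l_n\to0$ such that, if $N(x)$ counts the regular codewords with $L_y(x)\le l_n$,
$$\nu(\psi;\mathcal U)\ge\nu(\psi)\exp\Big(-\frac{\nu(\psi N)}{\nu(\psi)}-o(1+s)\Big).$$

Both lemmas are proved in Appendix B.

### B. Converse proof

*Regimes (L) and (M).* Apply Lemma 5 to the pieces of a fine partition of unity, and use $e^{-x}\ge e^{-\lambda}(1+\lambda-x)$ on each piece. Since $\nu(\psi N)=O(1)$ by Lemma 4(b), we obtain
$$\nu(\psi;\mathcal U)\ge\nu\big(\psi e^{-\lambda}(1+\lambda-N)\big)-o(1).\tag{12}$$
Take $\psi=e^{-sJ}\psi_0$, where $0\le\psi_0\le1$ is supported in $|J|\le l$. We use Lemma 4(b), the identity $\int e^{-(1+s)j}\exp(-be^{-j})\,dj=\Gamma(1+s)b^{-1-s}$, and Lemma 3(a),(b). They give
$$\nu(\psi e^{-\lambda}N)\le\Gamma(1+s)(Me^{-R})^{-s}\max_y\mathbb E^\circ[c_\star^{-1-s}c_y]+o(1)\le\alpha^{-s}+o(1).$$

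Next we bound the covered mass with $J>l$. Use Lemma 4 for $J\le T^2$, and (11) for $J>T^2$. This gives
$$\nu(e^{-sJ};\mathcal U^c,J>l)\le Ce^{-(1+s)l}+o(1).$$
Letting $\psi_0$ increase to $\mathbb 1\{|J|<l\}$, we conclude that
$$\mathcal D\ge\int_{-l}^le^{-sj}\big(\mathbb E^\circ[e^{-\lambda}+\lambda e^{-\lambda}]-\mathbb 1\{j>0\}\big)dj-\alpha^{-s}-Ce^{-(1+s)l}-o(1).$$
Now let $l\to\infty$ and apply Lemma 3(a).

*Regime (H).* Here $\Gamma(1+s)^{1/s}\sim s/e$, so $\lambda\sim\alpha se^{-1-j}$. Choose $\psi\le1$ supported in $[-1,-1+h]$, with $0<h<1-\alpha$. Lemmas 4 and 5 give
$$\nu(e^{-sJ};\mathcal U)\ge\exp\big((1-h-\alpha)s-o(s)\big)\to\infty,$$
whereas $\nu(e^{-sJ};J>0)=O(1)$. ∎

## V. Achievability

**Theorem 4 (Achievability).** Let $M\sim\alpha M_0$. In (L) and (M), some code of size $M$ has $\mathcal D\le(\alpha^{-s}-1)/s+o(1)$. In (H), if $\alpha>1$, some such code has $\mathcal D<0$ for large $n$.

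By (7), Theorems 3 and 4 together prove Theorem 2.

### A. Two random codes

The first code handles the boundary of the ellipsoid $\{J\le0\}$. The second is much smaller and handles the interior, where the weight $e^{-sJ}$ can be exponentially large. Let $\mathcal B(x)$ be the set of $y$ that cover $x$.

**Lemma 6.** Fix $\varepsilon>0$. For large $n$, there is a distribution $\mathcal Q$ such that
$$\mathcal Q(\mathcal B(x))\ge(1-\varepsilon)e^{-R-J}c_\star$$
for all $x$ with $|J|\le l$ outside an exceptional set. In (L) and (M), $l$ is any constant and the exceptional set has $\nu$-measure at most $\varepsilon$. In (H), $l=O(\log s)$ and the measure is at most $\exp(-c\min(s^2,n)/\log^2s)$.

**Lemma 7.** Fix $\varepsilon>0$ and put $\bar s=2\max(1,1+s)$. There is a code with at most $1+\varepsilon\sqrt Ae^R$ codewords such that, for any prescribed $l\ge C_\varepsilon\log\bar s$ and large $n$,
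$$\nu(e^{-sJ};\mathcal U,J\le-l)\le Ce^{-\bar sl/4}.$$

Both lemmas are proved in Appendix C.

### B. Achievability proof

Take the code of Lemma 7, and draw the remaining codewords independently from $\mathcal Q$. The first part uses a fraction $O(\varepsilon)$ of $M$ in (L) and (M), and a fraction $o(1)$ in (H).

*Regimes (L) and (M).* Fix a large $l$, and apply Lemma 6 with $\varepsilon e^{-|s|l}$ in place of $\varepsilon$. A nonexceptional point with $|J|\le l$ is missed with probability at most $e^{-(1-C\varepsilon)\lambda}$. The integrand of $\mathcal D$ is nonpositive on $J>l$. Therefore
$$\mathbb E\mathcal D\le\int_{-l}^le^{-sj}\big(\mathbb E^\circ e^{-(1-C\varepsilon)\lambda}-\mathbb 1\{j>0\}\big)dj+\varepsilon+Ce^{-l/2}+o(1).$$
Let $l\to\infty$ and then $\varepsilon\to0$, and apply Lemma 3(a).

*Regime (H).* Choose $\varepsilon$ so that $\alpha'=(1-2\varepsilon)\alpha>1$, and let $l=C_\varepsilon\log\bar s$. At a nonexceptional point with $|J|\le l$, the product of $e^{-sJ}$ and the probability of a miss is at most
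$$\exp\big(-s(J+\alpha'e^{-1-J})\big)\le(\alpha')^{-s}.$$
The exceptional set contributes at most $e^{-s}$, because $\min(s^2,n)/\log^2s\gg s\log s$. The regions $|J|>l$ contribute at most $e^{-cs}$, by Lemma 7 for $J<-l$ and trivially for $J>l$. Thus $\mathbb E\,\nu(e^{-sJ};\mathcal U)\le e^{-cs}$.

On the other hand, $\nu(e^{-sJ};J>0)\ge(h-o(1))e^{-sh}$ for every fixed $h>0$. Hence $\mathbb E\mathcal D<0$. ∎

## VI. Conclusion

Formula (5) describes the minimum code size from the point where it begins to grow until $\log(1/\epsilon)$ is within a polylogarithmic factor of $n^2$. The following questions remain open.

- We do not determine $M^\star$ beyond that point. As $\epsilon\to0$ at fixed $n$, the problem turns into that of the thinnest covering of $\mathbb R^n$ by balls.
- Our proof gives no rate for the convergence $M^\star/M_0\to1$.
- Condition (M) excludes spectra with a flat part at the water level. For these we do not know the constant.

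## Appendix A. Proofs for Sections II and III

### A.1 Proof of (4)

Let $\bar\rho=2A/k$. Expanding the definition of $W$ gives
$$W=\sum\rho_i\delta_i+\tfrac12\sum_{i\le k}(\rho_i-\bar\rho)^2=k\bar\rho(1-\bar\rho)-\tfrac12\sum_{i\le k}(\rho_i-\bar\rho)^2.$$
This proves the first pair of bounds.

Next, $0\prec\mathsf N\preceq\mathsf I$, $\mathbf 1^\top\mathsf N\mathbf 1=2W$ and $\mathbf 1^\top\mathsf P\mathbf 1=2(1+s)\tau$. This gives the lower bound on $W_\star$. On the hyperplane $\rho^\top f=0$ we have $\delta^\top f=\mathbf 1^\top f$, and hence $f^\top\mathsf Nf\le f^\top\mathsf Pf$. The hyperplane is $\mathsf P$-orthogonal to $\mathbf 1$. By Cauchy–Schwarz, $\varkappa\le1+W/((1+s)\tau)$. It also follows that at most one eigenvalue of $\mathsf P^{-1}\mathsf N$ exceeds $1$.

### A.2 Proof of Theorem 1

The covariance matrix is $\sigma^2(\mathsf A^\top\mathsf A)^{-1}$, where $\mathsf A$ is the triangular Toeplitz matrix of the recursion. By stability, $\mathsf A$ and $\mathsf A^{-1}$ are sections of bounded Toeplitz operators, so $\min S\le\sigma_i^2\le\max S$.

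The matrix $\mathsf A$ is a circulant plus a matrix of rank at most $p$. By interlacing, the number of $\sigma_i^2$ in any interval is
$$\tfrac n{2\pi}\big|\{\omega:S(\omega)\text{ lies in the interval}\}\big|+O(1).\tag{13}$$
Along a subsequence, $w\to w_0\in[0,\max S]$.

*Case $w_0=0$.* Then $k=n$, $1+s=d/w\to\infty$ and $\delta_i\asymp1/s$. Chernoff's bound in (2) gives $\log(1/\epsilon)\ge\frac n2(s-\log(1+s))$. So (H) holds.

*Case $w_0>0$.* We have $1+s\ge d/w$. If $s\to\infty$, then (3), (13) and Fatou's lemma would make $(1-\min(1,S/w_0))^{-1}$ integrable. This fails near a maximum of $S$. So $1+s\asymp1$.

If $w_0<\max S$, then $W\asymp n$ by (4). A nonconstant trigonometric polynomial lies in a given interval of length $\kappa$ on a set of measure $O(\kappa^c)$. With (13), this gives (M). The case of constant $S$ is immediate.

If $w_0=\max S$, then $\rho_1\to0$, and it remains to show $A\to\infty$. Suppose that $A$ is bounded along a subsequence. Lower the water level until $A=\min(\log\log M^\star,\log n)$. The new level satisfies (L) and corresponds to a smaller $\epsilon$. Theorem 2 then gives $\log M^\star=O(\log\log M^\star)$, a contradiction. ∎

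### A.3 Proof of Proposition 1

Keeping one term in (2) gives $\log(1/\epsilon)\lesssim n/w$. Hence $k=n$, $s\gtrsim n\log^3n$, and
$$M_0\asymp e^R\sqrt{ns}\gtrsim e^Rn\log^{3/2}n.$$
It suffices to cover the ellipsoid $\mathcal E=\{\sum\delta_ix_i^2\le n\}$ by $O(e^Rn\log n)$ balls of radius $\sqrt n$.

Let $r'=(1-1/n)\sqrt n$. For $x\in\mathcal E$, at least half of the ball of radius $r'$ about $x$ lies in $\sqrt{1+\delta_+}\,\mathcal E$. The volume of this ellipsoid is $O(e^R)$ times that of the ball. So $\mathcal E$ has a fractional cover of mass $O(e^R)$ by balls of radius $r'$.

Each such ball contains at most $(2n+1)^n$ points of a maximal $n^{-1/2}$-separated subset of $\mathcal E$. By Lovász [18], a finite set system has a cover of size at most its fractional covering number times $1+\log(\text{largest set size})$. So $O(e^Rn\log n)$ balls cover the subset. Enlarged to radius $\sqrt n$, they cover $\mathcal E$. ∎

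### A.4 Proofs of the corollaries

*Corollary 1.* Define $\epsilon$ by (2). As in A.2, (M) holds and $M\asymp M_0$. By (3), $s$ is bounded away from $0$ and has the sign of $r-\mathbb R(d)$. By Lemma 1(b), $\min(\epsilon,1-\epsilon)\sim e^{-E}/(|s|\sqrt{2\pi V})$. Substituting into (6) gives the first formula.

For the second formula, $\prod\sigma_i^2=\sigma^{2n}$ gives $k=n$ and $1+s=(1+s_0)n^{-1/n}(1+o(1/n))$. Hence
$$E=\tfrac n2(s_0-\log(1+s_0))-\tfrac{s_0}2\log n+o(1).$$
Finally, $W/n\to\varsigma$ by (13).

*Corollary 2.* The Berry–Esseen theorem in (2) gives
$$\sum d_i=nd-Q^{-1}(\epsilon)\sqrt{2\textstyle\sum d_i^2}+O(1).$$
As $w$ varies, $dR=-d(\sum d_i)/(2w)$. For $d<d_{\max}$, these facts and (13) show that $R$ equals the first two terms of (1) up to $O(1)$. Also $W_\star\asymp n$.

For $d=d_{\max}$, write $w=(1-x)\max S$, and let $D(x)=\sum(\sigma_i^2-w)_+/(2\max S)$. The value $h/Q^{-1}(\epsilon)$ is the root mean square of $S/(\sqrt2\max S)$, by [1, Sec. III-B]. Hence $D=h\sqrt n+O(1)$. Expanding $S$ at its peak in (13) gives
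$$D=\frac{n(1-|a|)x^{3/2}}{3\pi\sqrt{|a|}}(1+O(x))+O(1),\qquad R=D\big(1+\tfrac35x+O(x^2)\big)+O(1).$$
Solve for $x$, and note that (L) holds with $W\asymp\sqrt n$. ∎

### A.5 Proof of Lemma 1

Let a quadratic polynomial have Hessian eigenvalues $\alpha_i$ and linear coefficients $b_i$ in the eigenbasis. At frequency $1$, its characteristic function has modulus
$$\prod_i(1+\alpha_i^2)^{-1/4}\exp\Big(-\frac{b_i^2}{2(1+\alpha_i^2)}\Big).$$
For bounded $\alpha_i$, this is at most $\exp(-c\operatorname{Var})$. Esseen's concentration inequality now gives the unit-cube bound.

For (a), tilt by $e^{tS}$ with $|t|\,\|S\|\le\frac12$. The centered moment generating function is at most $e^{Ct^2\operatorname{Var}S}$. The tilted law is Gaussian with covariance between $\frac23\mathsf I$ and $2\mathsf I$, so the unit-cube bound still applies to $F$. Optimize over $t$.

For (b), first let $\psi$ be a Schwartz function with compactly supported Fourier transform. Apply Fourier inversion, and rescale the frequency of $F$ by $(\operatorname{Cov}F)^{-1/2}$. At each fixed rescaled frequency the Hessian tends to $0$, so the characteristic function differs from the Gaussian one by $o(1)$, whatever the means. The bound above provides a Gaussian dominating function. This proves the claim for such $\psi$.

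The unit-cube bound extends the claim by approximation to continuous $\psi$ of compact support. Sandwiching then handles the factor $e^{t_1}\mathbb 1\{t_1\le o(1)\}$. ∎

### A.6 Proof of Lemma 2

Let $\mathcal K$ be the polytope. By the divergence theorem, $b=\mathbb E[G;\mathcal K]$ equals $-\sum w_iu_i$ for some $w_i\ge0$. Since $\sum w_i\langle b,u_i\rangle=-\|b\|^2$, some $i$ has $\langle b,u_i\rangle\le0$. Let $\mathcal K'$ be the polytope without constraint $i$. Write $t=t_i$, $z=z_i$ and $v=t-z$. By induction, it suffices to prove $\mathbb P[\mathcal K]\ge\Phi(z)\mathbb P[\mathcal K']$.

By Prékopa's theorem, the density of $\langle u_i,G\rangle$ on $\mathcal K'$ has the form $h(x)\varphi(x-v)$ with $h$ log-concave. We have
$$\int_{-\infty}^tx\,h(x)\varphi(x-v)\,dx\le0,\qquad\int_{-\infty}^tx\,\varphi(x-v)\,dx=0.$$
Let $\bar h=\mathbb P[\mathcal K]/\Phi(z)$, which is the weighted average of $h$ on $(-\infty,t]$.

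Suppose that $h(x_0)>\bar h$ for some $x_0>t$. Then $\{h\ge\bar h\}$ is an interval with left endpoint $x_1\le t$. If $x_1$ is finite, then $\int_{-\infty}^t(x-x_1)(h-\bar h)\varphi(x-v)\,dx>0$, which contradicts the display. If $x_1=-\infty$, then $h=\bar h$ on $(-\infty,t)$, which contradicts log-concavity. So $h\le\bar h$ beyond $t$, and $\mathbb P[\mathcal K']\le\bar h$.

The last claim follows from $t-z=O(\varphi(z))$. ∎

### A.7 Proof of Lemma 3

*Nonflat case.* We have $z=\gamma^\perp+\xi_1\rho/\sqrt k$. If $\gamma^\perp$ is standard and $\xi_1\sim\mathcal N(0,\beta)$, then $z\sim\mathcal N(0,\mathsf P)$. Hence
$$z^\top\mathsf P^{-1}z=\|\gamma^\perp\|^2+\xi_1^2/\beta,\qquad K\det\mathsf P=(1+s)\tau.$$
Since $\mathsf P-\mathsf I$ is tame and $\det\mathsf P\asymp1$, we get $\mathsf P\succeq c\mathsf I$ and $\|f\|=O(1)$. The eigenvector equation gives $(\varkappa-1+\rho_i^2)f_i=O(n^{-1/2})$, which bounds the entries of $f$.

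Let $\mathsf P'=\mathsf P+(1-1/\varkappa)\mathsf Nff^\top\mathsf N$. Only one generalized eigenvalue exceeds $1$, so $\mathsf P'\succeq\mathsf N$. If $\varkappa$ was replaced by $1$, this holds up to $o(1)\mathsf I$. Moreover,
$$\mathsf P'^{-1}=\mathsf P^{-1}-(\varkappa-1)ff^\top,\qquad K\det\mathsf P'=W_\star.$$
Substituting in (10) gives $c_{0,\mathsf P'-\mathsf N}=c_\star$. This proves (c).

For a constant $C_\star$ independent of $\upsilon_0$ and $\mathsf C$, (10) also gives
$$\mathbb E^\circ[c_\star^{-1-s}c_{\upsilon_0,\mathsf C}]=C_\star\int e^{-(1+s)(\varkappa-1)\xi_2^2/2}\,\varphi_{\mathsf C+\mathsf N}(z-\upsilon_0)\,dz.$$
If $\varkappa=1$, the integral equals $1$. Otherwise, under the density in the integral, $\xi_2\sim\mathcal N(f^\top\upsilon_0,1)$ when $\mathsf C=0$, and $\xi_2\sim\mathcal N(0,1)$ when $(\upsilon_0,\mathsf C)=(0,\mathsf P'-\mathsf N)$. The centered case gives the larger integral. This proves (b).

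The factor $e^{s\xi_1^2/2\beta}$ has mean $\sqrt{1+s}$ under $\mathbb E^\circ$. It tilts $z$ to $\mathcal N(0,\mathsf P)$, under which $\operatorname{Var}\xi_2=1/\varkappa$. Therefore
$$\mathbb E^\circ c_\star^{-s}=(2\pi W_\star)^{s/2}(1-s\tau/W_\star)^{-1/2}.$$
Part (a) follows from (5) and the identities
$$\int e^{-sj}be^{-j}e^{-be^{-j}}dj=\Gamma(1+s)b^{-s},\qquad\int e^{-sj}\big(e^{-be^{-j}}-\mathbb 1\{j>0\}\big)dj=\frac{\Gamma(1+s)b^{-s}-1}s.$$

*Flat case.* By (4), $W_\star\sim W$, so the same identities give (a). In (M), take
$$\mathsf P'=\mathsf I-\tfrac1k\mathbf 1\mathbf 1^\top+\mathsf N\mathbf 1\mathbf 1^\top\mathsf N/(2W).$$
The inequality $\mathsf P'\succeq\mathsf N$ follows from $\min_t(g-t\mathbf 1)^\top\mathsf N(g-t\mathbf 1)\le\min_t\|g-t\mathbf 1\|^2$. We have $\det\mathsf P'=W/K\asymp1$, and (10) equals $(2\pi W)^{-1/2}$ at $\xi_1=0$. Finally, $\xi_1=(J-I)/\sqrt K\to0$ in measure, because $V-K=o(n)$. This gives (c). ∎

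## Appendix B. Proofs for Section IV

### B.1 Proof of Lemma 4

Under $P_y$, write $X=my+\sqrt mG$. Then
$$L_y=\tfrac12\sum\big[m_i(G_i^2-1)-2\sqrt{m_i}(1-m_i)y_iG_i+(1-m_i)^2y_i^2\big],$$
$$J-L_y=\tfrac12\sum\delta_iy_i^2-2q(y)+\sum\big[\sqrt{m_i}\,\delta_iy_iG_i-\tfrac12\rho_iG_i^2\big].\tag{14}$$
Choose $\varepsilon_n\to0$ with $\varepsilon_n\ge1/T$, and also $\varepsilon_n\ge\sqrt{\rho_1}$ in (L). Then $\varepsilon_n^2A\gg\Lambda$. Let
$$D_\phi(y)=\sum_i\phi_i\delta_i(\delta_iy_i^2-\rho_i).$$
We use the weight $\phi\equiv1$. When $\xi_2$ is present, we also use the bounded weights $\sqrt kf_i$ and $kf_i^2$, extended by zero. Call $y$ regular if it satisfies:

- (R1) $q(y)\le\Lambda$.
- (R2) $|D_\phi(y)|\le\varepsilon_nW$ for each weight $\phi$.
- (R3) In (M), $\sum_{i>k}y_i^2\le\varepsilon_n\sqrt n$.

*Proof of (a).* Since $A^2e^{T^2}=e^{o(\Lambda)}$, it suffices to gain a factor $e^{-c\Lambda}$ in (11), outside one set of measure $e^{-c\Lambda}$ common to all codewords. If (R1) fails, (11) itself gives this gain. Assume (R1).

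In (L), failure of (R2) forces $\Delta=\frac12\sum\delta_iy_i^2-A$ to satisfy $|\Delta|\ge\varepsilon_nA/2$. By (14), $J-L_y$ has mean $\Delta-2q(y)$ and variance $O(A+|\Delta|)$. So $|J-L_y|\le2\Lambda$ is a deviation with exponent $\gtrsim\varepsilon_n^2A$. The remaining part, $L_y<-\Lambda$, is covered by (11).

In (M) and (H), consider the statistics
$$S_\phi=\sum_{i\le k}\phi_i\delta_i(\delta_iX_i^2-1),\qquad S_0=\sum_{i\in\mathcal I}(X_i^2-m_i).$$
Here $\mathcal I=\{i>k:m_i\ge1-n^{-1/4}\}$ has $O(n^{1-c})$ elements. Under $\tilde P$, the deviations $|S_\phi|>\varepsilon_nW/4$ and $|S_0|>\varepsilon_n\sqrt n/8$ have exponents $\gtrsim\Lambda$. We discard these events.

Suppose that (R3) fails. By (R1), the indices $i>k$ outside $\mathcal I$ carry energy at most $2\Lambda n^{1/4}$. Hence $\mathbb E_yS_0\ge\varepsilon_n\sqrt n/2$, while $\operatorname{Var}_yS_0\lesssim|\mathcal I|+\mathbb E_yS_0$.

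Suppose instead that (R3) holds, or is vacuous, and that (R2) fails. Then
$$\mathbb E_yS_\phi=D_\phi+o(\varepsilon_nW),\qquad\operatorname{Var}_yS_\phi\lesssim\delta_+^2(W+|D_1|).$$
Use $\phi\equiv1$ if that weight violates (R2), and any violating weight otherwise.

In either case, lying outside the discarded events is a deviation under $P_y$ with exponent $\gtrsim\Lambda$.

*Proof of (b).* For regular $y$, (14) gives
$$\operatorname{Var}L_y=V+O(q),\qquad\operatorname{Cov}(L_y,J-L_y)=-A+O(q),\qquad\operatorname{Var}(J-L_y)=2A-B+o(W).$$
Here $q=o(W)$; in (H), $q=0$. Thus $F=(L_y,J)$ has $\Delta_F\sim V(W+\tau)$ and $\lambda_{\min}(\operatorname{Cov}F)\gtrsim W\to\infty$.

Insert Lemma 1(b) into (8). The unit-cube bound gives the first claim. In the flat case, the second claim follows from $p_{F^\circ}(0)\le1/(2\pi\sqrt{\Delta_F})$.

In the nonflat case, note that $\mathbb E_y\gamma=\upsilon(y)$ and
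$$\operatorname{Var}_y\gamma_i=1-\rho_i^2+2\delta_i(\delta_iy_i^2-\rho_i).$$
By (R1)–(R3), the mean and covariance of $(L_y/\sqrt n,J/\sqrt n,\Xi)$ are within $o(1)$ of those in the Gaussian model with $\upsilon=\upsilon(y)$. The second claim now follows from (10). ∎

### B.2 Proof of Lemma 5

We reveal the source except for a small Gaussian perturbation. At the scale of that perturbation, the balls look like half-spaces.

*Step 1: decomposition.* Let $\eta=T/\sqrt A$. Under $\tilde P$, write $X=X'+\eta\sqrt mG$, with $X'$ Gaussian and independent of $G$. Put
$$\mathsf D=\operatorname{diag}(\delta_im_i),\qquad b_0^2=\sum\delta_im_i^2\ge W,\qquad p'=\sqrt m\,\delta X',\qquad a_y=\eta\sqrt m(\rho X'-y).$$
Then, exactly,
$$\begin{aligned}J(X)&=J(X')+\eta\langle p',G\rangle+\tfrac12\eta^2G^\top\mathsf DG,\\(L_y-J)(X)&=(L_y-J)(X')+\langle a_y,G\rangle+\tfrac12\eta^2\textstyle\sum\rho_iG_i^2.\end{aligned}\tag{15}$$
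Let $\mathbf e=p'/\|p'\|$, and let $b_y$ be the norm of the part of $a_y$ orthogonal to $\mathbf e$. Call $y$ *admissible* for $X'$ if it is regular, $\|a_y\|\le2T$ and $b_y\ge T$.

We claim that the event "$|J|\le T^2$ and an inadmissible codeword covers $X$" has $\nu$-measure at most $e^{-c\Lambda}$. By Lemma 4(a), we need only consider regular $y$.

Put $r=\sqrt m(\rho X-y)$ and $p=\sqrt m\,\delta X$. Under $P_y$, by (R1) and (R2):

- $\|r\|^2$ has mean $2A+o(A)$, variance $O(A)$ and Hessian norm $O(1)$.
- $\langle r,p\rangle$ has mean $-D_1(y)+O(q)=o(W)$, variance $O(W)$ and Hessian norm $O(\delta_+)$.

So, outside deviations with exponent $\gtrsim\Lambda$, we have $\|r\|^2\sim2A$ and $\langle r,p\rangle=o(\sqrt A\,b_0)$. These deviations are negligible by the remark after (11).

Outside a further set of $\nu$-measure $e^{-c\Lambda}$, common to all $y$, Lemma 1(a) gives
$$\|\rho G\|\lesssim\sqrt A,\qquad\|\mathsf DG\|\lesssim b_0,\qquad b_0/2\le\|p'\|\le2b_0.$$
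Since $a_y=\eta(r-\eta\rho G)$ and $p'=p-\eta\mathsf DG$, it follows that $\|a_y\|\sim b_y\sim\sqrt2\,T$. This proves the claim.

*Step 2: freezing $J$.* Given $X'=x'$, change variables by
$$G=G_\perp+(g+u)\mathbf e,\qquad G_\perp\perp\mathbf e,\qquad u=-\frac{\eta\,(G_\perp^\top\mathsf DG_\perp-\operatorname{tr}\mathsf D)}{2\|p'\|}.$$
This is a shear, so its Jacobian is $1$. Write $\zeta=(x',g)$ and
$$\mu(d\zeta)=\sqrt{2\pi V}\,P_{X'}(dx')\,\varphi(g)\,dg.$$
Let $\mathbb P_\perp$ be the standard Gaussian law on $\mathbf e^\perp$. Then $\nu$ has density $\varphi(g+u)/\varphi(g)$ with respect to $\mu\otimes\mathbb P_\perp$. Define
$$j_\zeta=J(x')+\eta\|p'\|g+\tfrac12\eta^2\operatorname{tr}\mathsf D,\qquad\psi_\zeta=\psi(j_\zeta,\Xi(x')).$$
Let $\Omega$ be the set where $|g|\le T$, $b_0/2\le\|p'\|\le2b_0$ and $\psi_\zeta\ge\varepsilon_n'$. Here $\varepsilon'_n\to0$ sufficiently slowly.

Under $\mu/\sqrt{2\pi V}$, the pair $(j_\zeta,\Xi(x'))$ is distributed as
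$$\big(J(X)-\tfrac12\eta^2(G^\top\mathsf DG-\operatorname{tr}\mathsf D),\ \Xi(X')\big).$$
The subtracted term has variance at most $\eta^4V$. So Lemma 1 gives
$$\mu(\Omega)=O(1),\qquad\int_\Omega\psi_\zeta\,d\mu=\nu(\psi)+o(1).\tag{16}$$

Fix $\zeta\in\Omega$. By Lemma 1(a), there is an event $\mathcal G$ with $\mathbb P_\perp[\mathcal G^c]\le e^{-c\Lambda}$ on which
$$|u|\lesssim\eta\sqrt\Lambda,\qquad\Big|\sum\rho_iG_{\perp,i}^2-2A\Big|\lesssim\sqrt{A\Lambda},\qquad|\langle\mathsf D\mathbf e,G_\perp\rangle|+|\langle\rho\mathbf e,G_\perp\rangle|\lesssim\sqrt\Lambda.$$
In (M), we may also require $\Xi(X)-\Xi(x')=O(\eta\sqrt\Lambda+\eta^2\sqrt n)=o(1)$ on $\mathcal G$.

Recall that $T^2\sqrt{\Lambda/A}\to0$. On $\mathcal G$, the density $\varphi(g+u)/\varphi(g)$ is therefore $1+o(1)$. By (15), $J(X)=j_\zeta+o(1)$, so $\psi(J,\Xi)=(1+o(1))\psi_\zeta$. Again by (15), there are numbers $t_y=t_y(\zeta)$ and a sequence $l_n\to0$ such that, on $\mathcal G$ and for all admissible $y$,
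$$0<L_y(X)-b_yt_y-\langle a_y,G_\perp\rangle\le l_n.\tag{17}$$

*Step 3: counting the half-spaces.* Let $0\le v\le10T$. Since $\Lambda\gg T^2$, the event $\mathcal G\cap\{\langle a_y,G_\perp\rangle\le-b_yv\}$ has $\mathbb P_\perp$-probability at least $(1-o(1))Q(v)$. On this event, $L_y\le b_y(t_y-v)+l_n$. By (11), also
$$\sum_y\nu(L_y\le l,\ |J|\le C)\le CA^2e^l.$$
We use these two facts with three choices of $v$. All sums and counts below are over admissible $y$.

Taking $v=T$ gives
$$\int_\Omega\#\{y:t_y\le T/10\}\,d\mu\le CA^2e^{-0.9T^2}/Q(T)\to0.$$
Remove from $\Omega$ the $\zeta$ for which this count is nonzero. This preserves (16).

Taking $v=0$ gives $\int_\Omega\#\{y:t_y\le t+1\}\,d\mu\le CA^2e^{2T(t+1)}$. Multiply by $Q(t)\le e^{-t^2/2}$ and sum over $t=10T,10T+1,\dots$. It follows that the codewords with $t_y>10T$ contribute $o(1)$ to $\int_\Omega\sum Q(t_y)\,d\mu$.

For the remaining codewords take $v=t_y$. Altogether,
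$$\int_\Omega\psi_\zeta\sum_yQ(t_y)\,d\mu\le(1+o(1))\nu(\psi N)+o(1).\tag{18}$$

*Step 4: conclusion.* By (17), no admissible codeword covers $X$ if $\mathcal G$ holds and $-\langle a_y,G_\perp\rangle\le b_yt_y$ for all admissible $y$. By Lemma 2, this has $\mathbb P_\perp$-probability at least
$$\exp\Big(-(1+o(1))\sum_yQ(t_y)\Big)-e^{-c\Lambda}.$$
Integrate against $\psi_\zeta\,d\mu$, apply Jensen's inequality with (16) and (18), and subtract the event of Step 1. By Lemma 4(b), $\nu(\psi N)=O(1+s)=o(\Lambda)$. So the terms $e^{-c\Lambda}$ are negligible, and the lemma follows. ∎

## Appendix C. Proofs for Section V

Throughout, let $\chi(x)=\frac1{2A}\sum\rho_i\delta_ix_i^2$. Under $\tilde P$, the variable $A\chi$ has mean $A$, variance $B$ and Hessian norm $\rho_1$.

### C.1 Proof of Lemma 6

We take $\mathcal Q$ proportional to $h\mathcal Q_1$ for a suitable $h\ge0$. By (9),
$$e^{R+J}\mathcal Q(\mathcal B(x))=\frac{\mathbb E^x[h(Y)e^{L_Y};L_Y\le0]}{\mathbb E_{\mathcal Q_1}h},\tag{19}$$
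where $\mathbb E^x$ refers to $P_1^x$. Under this law, $L_Y$ has mean $J-A(\chi-1)$ and variance $B+\sum\rho_i\delta_i^2x_i^2$.

*Regime (L).* Take $h=1$. Since $B=o(A)$, the mean is $o(\sqrt A)$ and the variance is $(1+o(1))W$, in measure. Lemma 1(b) gives the claim.

*Regime (H).* Let $h=h_0(H)$, where $h_0$ is a continuous probability density supported near $0$ and
$$H(y)=\frac1{2\sqrt W}\sum\frac{\delta_iy_i^2-\rho_i}{\rho_i^2}.$$
Under $\mathcal Q_1$, the variance of $\sqrt WH$ is asymptotic to $n/2$. Lemma 1(b) gives $\mathbb E_{\mathcal Q_1}h\le(1+o(1))\sqrt{W/(\pi n)}$.

Declare $x$ exceptional if
$$\Big|\sum\delta_i(\delta_ix_i^2-1)\Big|>\frac{\min(\sqrt n,\,n/s)}{\log s}.$$
This deviation has exponent $\gtrsim\min(s^2,n)/\log^2s$. For any other $x$, the following hold under $P^x_1$, using $W\sim\sum\delta_i$:

- $L_Y$ has mean $o(\sqrt n)$ and variance $(1+o(1))n/2$.
- $H$ has mean $J/\sqrt W=o(1)$ and variance $1+o(1)$.
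- Their covariance is $O(\sqrt W)=o(\sqrt n)$.

By Lemma 1(b), (19) is at least $W^{-1/2}(\int h_0\varphi-o(1))$. Choose $h_0$ so that $\int h_0\varphi$ is close to $(2\pi)^{-1/2}$.

*Regime (M).* Take $\mathsf P'$ from Lemma 3(c). The matrix $\mathsf F=\mathsf P'-\mathsf N-\operatorname{diag}(\rho_i^2)$ is tame. Fix a small $\kappa>0$, let $\Pi$ project onto the coordinates with $\rho_i\ge\kappa$, and put
$$\mathsf C=\operatorname{diag}(\rho_i^2)+(1-\kappa)\Pi\mathsf F\Pi.$$
Then $\mathsf C\succeq\frac\kappa2\operatorname{diag}(\rho_i^2)$ for large $n$.

By (M), the matrix $\mathsf C+\mathsf N-\mathsf P'$ has bounded rank and norm $O(\kappa^c)$. By Lemma 1(a), the projections of $z$ on unit vectors are bounded in measure. Hence $c_{0,\mathsf C}/c_\star$ is as close to $1$ in measure as we wish, once $\kappa$ is small.

Let $h_1$ be the density of $\mathcal N(0,\mathsf C)$ with respect to $\mathcal N(0,\operatorname{diag}(\rho_i^2))$. It is a constant times the exponential of a quadratic form in a vector $S$ of $O(1)$ statistics $b^\top\upsilon$, where the entries of each $b$ are $O(n^{-1/2})$. The constant and the coefficients are bounded, so along a subsequence $h_1$ converges to a fixed continuous function of $S$.

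Let $h$ be this function times a continuous compactly supported cutoff, with values in $[0,1]$ and equal to $1$ on a large ball. By the central limit theorem, $\mathbb E_{\mathcal Q_1}h\le1+o(1)$.

Under $P_1^x$, we have $\mathbb E^x\upsilon=\rho^2\gamma$ and $\mathbb E^x\ell=\delta^\top\gamma/\sqrt k$. These are exactly the conditional means in the Gaussian model. The conditional covariances of $(\ell,S)$ are affine in $\gamma$, with coefficients $O(1/n)$. By the law of total covariance, their values at $\gamma=0$ are those of the Gaussian model. So they agree with the model up to $o(1)$ in measure.

By Lemma 1(b) and Bayes' rule, the numerator of (19) is therefore $c_{0,\mathsf C}(\gamma)$ times the posterior mean of the cutoff, up to $o(n^{-1/2})$ in measure. The posterior is taken under the prior $\upsilon\sim\mathcal N(0,\mathsf C)$, given $\gamma$ and $L=J$. Under it, $S$ has bounded covariance, and its mean is a bounded linear function of $z$. So the posterior mean of the cutoff is close to $1$ in measure when the ball is large. ∎

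### C.2 Proof of Lemma 7

Include the zero codeword. Draw the other codewords independently from the mixture of the laws $\mathcal Q_\vartheta$ in which $\log\vartheta$ is Cauchy with scale $A^{-1/2}$.

Fix $x$ with $J<0$, and put $\vartheta_x=\chi+|J|/A$. Under $P_\vartheta^x$, write $Y=\rho x+\sqrt{\vartheta\rho}\,G$. Then
$$\frac{L_Y}\vartheta=-\frac{A\vartheta_x}\vartheta-\frac{\ell_1}{\sqrt\vartheta}+\ell_2,\qquad\ell_1=\sum\sqrt{\rho_i}\,\delta_ix_iG_i,\quad\ell_2=\tfrac12\sum\rho_iG_i^2.$$
With probability at least $\frac12$, we have $|\ell_1|\le C\sqrt{A\vartheta_x}$ and $|\ell_2-A|\le C\sqrt A$. In that case $L_Y/\vartheta$, as a function of $\log\vartheta$, crosses zero within $O(A^{-1/2})$ of $\log\vartheta_x$, with slope $(1+o(1))A$. So it lies in $[-1,0]$ on an interval of length at least $1/(2A)$. By (9) and Fubini's theorem, one random codeword covers $x$ with probability at least
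$$\frac{c\,e^{-R}\,e^{|J|/(2\vartheta_x)}}{\sqrt A\,(1+A\log^2\vartheta_x)}.\tag{20}$$

Consider the layer $-l-1<J\le-l$, with $l\ge C_\varepsilon\log\bar s$. We show that its uncovered part has expected $\nu$-measure at most $Ce^{-\bar sl}$.

In (M) and (H), the layer is empty unless $l\le n/2\lesssim A$. In (L), a point missed by the zero codeword satisfies $A\chi>l/2$. For $l\ge4A$, this is a deviation with exponent $\gtrsim l/\rho_1\gg\bar sl$. So we may assume $l\lesssim A$.

By Lemma 1(a), outside a set of measure $Ce^{-\bar sl}$,
$$|\vartheta_x-1|\le C\Big(\sqrt{\bar sl/A}+\bar sl/A\Big).$$
There are two cases, for a small constant $c_1>0$.

- If $\bar sl\le c_1A$, then $|\vartheta_x-1|\le\frac12$ and $A\log^2\vartheta_x\lesssim\bar sl$. By (20), the expected number of covering codewords is at least $c\varepsilon e^{l/3}/(\bar sl)\ge\bar sl$.
- If $\bar sl>c_1A$, then $1/A\le\vartheta_x\lesssim\bar sl/A$, so $|J|/\vartheta_x\gtrsim A/\bar s\gtrsim T^8$. The expected number is then larger than every power of $A$, and in particular larger than $\bar sl$.

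In both cases the point is missed with probability at most $e^{-\bar sl}$, as claimed. On the layer, $e^{-sJ}\le e^{3\bar sl/4}$. Summing over the layers bounds the expectation of $\nu(e^{-sJ};\mathcal U,J\le-l)$ by $Ce^{-\bar sl/4}$. Some realization of the code attains this bound. ∎
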